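\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\Var}{\mathop{\mathrm{Var}}\nolimits}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathcal R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newenvironment{step}[1]
{\begin{trivlist}\item[\hskip\labelsep\textsc{Step #1.}]}{\end{trivlist}}

\begin{document}

\title[Uniform approximation of Gaussian maxima]{Uniform Approximation of Maxima of Independent Gaussian Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_n$ be the pointwise maximum of $n$ independent copies of a centered Gaussian process, where both the process and its index set may vary with $n$. We measure the distance from $M_n$ to the class of Brown--Resnick processes uniformly over all finite-dimensional distribution functions. This distance tends to $0$ if and only if $H_n=o(\sqrt{\log n})$, where $H_n$ is a metric entropy of the index set. It is always $O(\min\{1,H_n^2/\log n\})$, and this is its exact order whenever $H_n$ is bounded or exceeds a constant multiple of $\log\log n$. For Gaussian vectors of dimension $d$, the optimal bound is of order $\log^2(2d)/\log n$.
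\end{abstract}

\maketitle

\section{Introduction}

Consider a centered Gaussian process $\{X_n(t),t\in T_n\}$ with variance $\sigma_n^2(t)>0$ and \emph{correlation} function $r_n(s,t)$. Given independent copies $X_{1n},\ldots,X_{nn}$ of it, put
$$
M_n(t)=\max_{i=1,\ldots,n}X_{in}(t).
$$
For a fixed index set, Kabluchko \cite[Theorem~3.2]{K} found all limits of $a_n(M_n-b_n)$ in the sense of finite-dimensional distributions, completing the work of Brown and Resnick \cite{BR} and of H\"usler and Reiss \cite{HR}. A nondegenerate limit exists exactly when, for all $s$ and $t$, the sequence $\log n\cdot(1-r_n(s,t))$ converges in $[0,\infty]$ and $\log n\cdot(1-\sigma_n(s)/\sigma_n(t))$ converges in $\R$. Up to scale and drift, the limit is a Brown--Resnick process $M_\Gamma$ with a negative-definite kernel $\Gamma$.

That theorem concerns a fixed number of points at a time and has no error term. We ask when $M_n$ is close to a Brown--Resnick process on its whole index set. For two processes on $T_n$, let
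$$
d_K(\xi,\eta)=\sup_{F,y}\big|\P[\forall t\in F:\xi(t)\le y_t]-\P[\forall t\in F:\eta(t)\le y_t]\big|,
$$
where $F\subset T_n$ is finite and $y\in\R^F$. Define
$$
D_n=\inf_{a,b,\Gamma}d_K\big(a(M_n-b),M_\Gamma\big),
$$
the infimum being over all functions $a>0$ and $b$ on $T_n$ and all kernels $\Gamma$.

\begin{problem}\label{prob}
For which sequences $X_n$ does $D_n$ tend to $0$, and at what rate?
\end{problem}

For a single point, the rate is $1/\log n$ by a theorem of Hall \cite{Hall}. For two points, under refinements of the H\"usler--Reiss condition, uniform rates were obtained by Liao and Peng \cite{LP} and expansions by Hashorva, Peng and Weng \cite{HPW}. Functional limit theorems on shrinking windows are proved in \cite{KSH,DE}, non-identically distributed vectors are treated in \cite{EKS}, and distances between two max-stable laws are estimated in \cite{Has}. We know of no earlier bound for $M_n$ that covers growing dimension or general infinite index sets.

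The answer is governed by one number $H_n\geq 1$, the value at which the metric entropy of $T_n$ balances the squared radius (Definition~\ref{def:H}). With no assumption on $X_n$ or $T_n$, we prove that
$$
D_n\le \frac{CH_n^2}{\log n},\qquad\text{and}\qquad D_n\to0\iff H_n=o(\sqrt{\log n}).
$$
The bound, truncated at $1$, is the exact order of $D_n$ for every process with $H_n=O(1)$ or $H_n\ge C\log\log n$. In the remaining range it is attained by examples, but for an individual process our bounds may differ by a factor $O(\log\log n)$. In general, the kernel suggested by the limit theorem has to be corrected in order to reach this rate.

Section~\ref{sec:tail} states Theorem~\ref{theo:tail}, a tail estimate on which the upper bounds rest. Problem~\ref{prob} is treated in Section~\ref{sec:max}. In Section~\ref{sec:ex} we find the exact rates for Gaussian vectors and for fields such as fractional Brownian motion. Section~\ref{sec:proof} contains the proof of Theorem~\ref{theo:tail}.

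\section{Tails of Gaussian maxima}\label{sec:tail}

\subsection{Gaussian inequalities}
The positive constants $c,C$, and those implied by $O(\cdot)$ and $\asymp$, are absolute unless stated otherwise. Let $N$ be a standard normal variable with distribution function $\Phi=1-\bar\Phi$, and let $G$ be a standard Gaussian vector in $\R^\nu$. If $g$ is $L$-Lipschitz, then
\begin{equation}\label{eq:conc}
\Var g(G)\le L^2,\qquad \E e^{g(G)}\le e^{\E g(G)+L^2/2};
\end{equation}
see \cite[Theorems~3.20 and~5.5]{BLM}.

Let $Z$ be a maximum of finitely many nonconstant affine functions on $\R^\nu$. Its \emph{Gaussian rearrangement} is the increasing function $\psi$ with $\P[Z(G)\le\psi(w)]=\Phi(w)$, so that $Z(G)$ and $\psi(N)$ have the same law. By Ehrhard's inequality \cite{Ehr}, $\psi$ is \emph{convex}; see \cite[Lemma~2.2]{Val}. Derivatives of convex functions on $\R$ are taken from the right.

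We also use the elementary inequality
\begin{equation}\label{eq:mills}
\bar\Phi(w_2)\le e^{-(w_2^2-w_1^2)/2}\,\bar\Phi(w_1),\qquad 0\le w_1\le w_2.
\end{equation}
For $u>0$ put $\chi(y)=-\log\big(\sqrt{2\pi}\,ue^{u^2/2}\bar\Phi(u+y/u)\big)$. Then $\chi(0)\ge0$. For large $u$ and $|y|\le4u$, the expansion of Mills' ratio gives
\begin{equation}\label{eq:chi}
\chi(y)=y+\frac{y^2}{2u^2}+O\Big(\frac{1+|y|}{u^2}\Big),\qquad 0<\chi'(y)\le2,\qquad \chi''(y)\ge\frac1{2u^2}.
\end{equation}

\subsection{Tail probabilities and exponential moments}
The following theorem expresses the tail of a Gaussian maximum through a single exponential moment.

\begin{theorem}\label{theo:tail}
There is an absolute constant $c_0>0$ with the following property. Let $1\le h\le c_0u$, and let $S\subset\R^\nu$ consist of at most $e^h$ unit vectors. For $t$ in a finite set $F$, let $z_t\in\R$, $v_t\in\R^\nu$ and $s_t\in S$ satisfy
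\begin{equation}\label{eq:hyp}
|v_t-s_t|^2\le 2h/u^2,\qquad \ip{s}{v_t}\le1\quad\text{for all }s\in S.
\end{equation}
Assume that one of the following holds, and define $\RR$ accordingly:
\begin{enumerate}
\item[(a)] $\ip{s_t}{v_t}=1$ for all $t$, and $\RR=h^2/u^2$;
\item[(b)] $|v_t|=1$ for all $t$, and $\RR=\min\{h/u,\ h(h+\log\theta)/u^2\}$, where $\theta=\E\max_t e^{u\ip{v_t}G-u^2/2}$.
\end{enumerate}
Let $Z(x)=\max_{t\in F}(\ip{v_t}x-z_t)$ and
$$
A=\sqrt{2\pi}\,ue^{u^2/2}\,\P[Z(G)>u],\qquad B=\E e^{uZ(G)-u^2/2}.
$$
If $|\log B|\le u$, then
\begin{equation}\label{eq:AB}
|\log A-\log B|\le C\Big(\RR+\frac{\log^2B}{u^2}\Big).
\end{equation}
\end{theorem}

\begin{remark}
Asymptotic relations of the type $A\sim B$ go back to Pickands \cite{Pic}; uniform versions are given in \cite{DHL}. The number $\theta$ is a Wills functional in the sense of Vitale \cite{Vit}. For $B=1$, the one-sided bound $A\le1$ follows from a deviation inequality of Gozlan, Madiman, Roberto and Samson \cite{GMRS}, also derived from Ehrhard's inequality. Our tangent-line estimates for $\psi$ are variants of it. The main work in Section~\ref{sec:proof} goes into the opposite bound.
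\end{remark}

\section{Maxima of independent Gaussian processes}\label{sec:max}

In this section and the next, $n\ge2$ and $u=u_n>0$ solves $\sqrt{2\pi}\,ue^{u^2/2}=n$. Thus $u^2\asymp\log n$.

\subsection{Construction of approximating processes}
Let $W$ be a centered Gaussian process, and put $\Gamma(s,t)=\Var(W(s)-W(t))$ and $\xi_t=e^{W(t)-\Var W(t)/2}$. The Brown--Resnick process $M_\Gamma$ is given by
\begin{equation}\label{eq:BR}
\P[\forall t\in F:M_\Gamma(t)\le y_t]=\exp\Big(-\E\max_{t\in F}\xi_te^{-y_t}\Big).
\end{equation}
Its law depends on $W$ only through $\Gamma$ \cite[Theorem~2.1]{K}. As in \cite{K}, we also admit kernels with infinite values, which correspond to independent blocks of this form. On a finite set, their distribution functions are uniform limits of \eqref{eq:BR}: add to $W$, on each block, an independent centered normal variable whose variance tends to infinity.

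The limit theorem suggests the normalization and kernel
$$
Y_n(t)=u\Big(\frac{M_n(t)}{\sigma_n(t)}-u\Big),\qquad \Gamma_n(s,t)=2u^2(1-r_n(s,t)).
$$
We write $\Delta_n=d_K(Y_n,M_{\Gamma_n})$, so that $D_n\le\Delta_n$. The extremal coefficient of $M_{\Gamma_n}$ is
$$
\theta_n=\sup_{F\text{ finite}}\E\max_{t\in F}e^{uX_n(t)/\sigma_n(t)-u^2/2}\in[1,\infty].
$$

\begin{definition}\label{def:H}
A set $S\subset T_n$ is an \emph{$h$-net} if $|S|\le e^h$ and $\min_{s\in S}\Gamma_n(s,t)\le h$ for every $t\in T_n$. Let $H_n$ be the infimum of all $h\ge1$ for which an $h$-net exists.
\end{definition}

The number $H_n$ is finite because $\Gamma_n\le4u^2$. The same balance between entropy and squared radius is familiar from minimax estimation \cite{YB}.

Given an $h$-net $S$ with $1\le h\le u^2$, let $\rho(t)=\max_{s\in S}r_n(s,t)\ge1-h/(2u^2)$. Let $\Gamma_n^S$ be the kernel of the process $W=uX_n/(\sigma_n\rho)$, and put
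$$
Y_n^S(t)=\frac{uM_n(t)}{\sigma_n(t)\rho(t)}-\frac{u^2}2\Big(1+\frac1{\rho(t)^2}\Big).
$$
Geometrically, the unit vectors $X_n(t)/\sigma_n(t)$ are projected radially onto the polyhedron whose faces touch the unit sphere at the points of $S$.

\subsection{Upper bounds}

\begin{theorem}\label{theo:upper}
For every $n\ge2$ and every process $X_n$:
\begin{enumerate}
\item $\displaystyle \Delta_n\le C\min\Big\{\frac{H_n}u,\ \frac{H_n(H_n+\log\theta_n)}{u^2}\Big\}$;
\item if $S$ is an $h$-net with $1\le h\le u^2$, then $d_K(Y_n^S,M_{\Gamma_n^S})\le Ch^2/u^2$. Consequently, $D_n\le CH_n^2/u^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
For the statements about $H_n$, take an $h$-net $S$ with $h=2H_n$. We may assume $h\le c_0u$, since $d_K\le1$. Fix a finite set $F$ and $y\in\R^F$. For $t\in F\cup S$, represent $X_n(t)/\sigma_n(t)$ as $\ip{x_t}G$ with unit vectors $x_t$. Identify $S$ with $\{x_s:s\in S\}$, and let $s_t\in S$ be nearest to $x_t$.

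In part (1) put $v_t=x_t$; then \eqref{eq:hyp} and (b) hold. In part (2) put $v_t=x_t/\rho(t)$; then \eqref{eq:hyp} and (a) hold, because $|v_t-s_t|^2=\rho(t)^{-2}-1\le2h/u^2$. In both cases let $uz_t=y_t+u^2(|v_t|^2-1)/2$. The two distribution functions to be compared then equal $(1-A/n)^n$ and $e^{-B}$ at $y$. Recall that
\begin{equation}\label{eq:poisson}
|(1-A/n)^n-e^{-A}|\le1/n,\qquad 0\le A\le n.
\end{equation}

If $|\log B|\le u$, then $A\asymp B$ by \eqref{eq:AB}. Since $\RR\ge u^{-2}$,
$$
|e^{-A}-e^{-B}|\le CBe^{-cB}\Big(\RR+\frac{\log^2B}{u^2}\Big)\le C\RR.
$$
If $B>e^u$, increase all $z_t$ by a common amount until $B=e^u$. This decreases $A$, so the original $A$ is at least $ce^u$. Likewise, $B<e^{-u}$ implies $A\le Ce^{-u}$. In both cases $|e^{-A}-e^{-B}|\le Cu^{-2}\le C\RR$. Finally, $1/n\le C\RR$.
\end{proof}

\subsection{Lower bounds}

\begin{theorem}\label{theo:lower}
For every $n\ge2$ and every process $X_n$:
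\begin{enumerate}
\item $\Delta_n\ge c\min\{1,H_n^2/u^2\}$;
\item $D_n\ge c\min\{H_n,u\}/u^2$;
\item if $h\ge1$ and $T_n$ contains at least $e^h$ points on which $\Gamma_n(s,t)\ge\max\{h,32\log u\}$ for $s\ne t$, then $D_n\ge c\min\{1,h^2/u^2\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For fixed $n$, the number $D_n$ is at least the distance from $\Phi^n$ to the Gumbel location-scale family. This is positive because $\log(-\log\Phi)$ is not affine. So we may assume that $u$ is large.

Fix $a,b,\Gamma$. We shall only use a finite subset of $T_n$ that does not depend on them, so we may take $\Gamma$ finite. Put $\eps=d_K(a(M_n-b),M_\Gamma)+1/n$. Since $1/n=o(u^{-2})$, it suffices to prove (2) and (3) for $\eps$, and we may assume that $\eps$ is smaller than a suitable absolute constant.

Write $a(t)(M_n(t)-b(t))=\ell_t(Y_n(t))$ with increasing affine functions $\ell_t$. With $X'=X_n/\sigma_n$, define for finite $I$ and $y\in\R$
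$$
A_I(y)=n\P\Big[\max_{t\in I}X'(t)>u+\frac yu\Big],\qquad V_I(y)=\E\max_{t\in I}\xi_te^{-\ell_t(y)}.
$$
By \eqref{eq:poisson}, $|e^{-A_I(y)}-e^{-V_I(y)}|\le\eps$. In particular,
\begin{equation}\label{eq:AV}
\log V_I(y)=\log A_I(y)+O(\eps)\qquad\text{if }A_I(y)\in[1/10,10].
\end{equation}

\begin{step}{1}
For $I=\{t\}$, \eqref{eq:AV} gives $\ell_t(y)=\chi(y)+O(\eps)$ at $y=0,1,2$. The second difference of $\ell_t$ vanishes, so \eqref{eq:chi} yields
\begin{equation}\label{eq:one}
\eps\ge cu^{-2},\qquad \ell_t(0)=O(\eps),\qquad \ell_t'=1+O(\eps).
\end{equation}
Let $h_0$ be a large absolute constant. By \eqref{eq:one}, parts (1) and (2) hold if $H_n\le2h_0$, and part (3) holds if $h\le h_0$.
\end{step}

\begin{step}{2}
Call a set \emph{$\gamma$-separated} if $\Gamma_n\ge\gamma$ on all its pairs of distinct points. For $z\ge u$, \eqref{eq:mills} gives $\P[X'(s)+X'(t)>2z]\le\bar\Phi(z)e^{-\Gamma_n(s,t)/8}$. By Bonferroni's inequality, a $\gamma$-separated set $I$ therefore satisfies
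\begin{equation}\label{eq:bonf}
1-|I|e^{-\gamma/8}\le\frac{A_I(y)}{|I|e^{-\chi(y)}}\le1,\qquad y\ge0.
\end{equation}
For $h_0\le h\le u$, put $m=\lfloor e^{h/10}\rfloor$ and $y_*=\frac34\log m$. Then \eqref{eq:bonf} and \eqref{eq:chi} show that
\begin{equation}\label{eq:big}
A_I(y_*)\ge m^{1/4}/(2e)\ge2\qquad\text{if $I$ is $h$-separated and }|I|=m.
\end{equation}

We now prove (1) and (2) for $H_n>2h_0$. Take $h=\min\{H_n/2,u\}$. There is no $h$-net, so greedy selection gives an $h$-separated set of more than $e^h$ points. Let $I$ consist of $m$ of them, and let $\psi$ be the Gaussian rearrangement of $\max_IX'$. As $n\bar\Phi(u)\le1$, \eqref{eq:big} implies $\psi(u)\ge u+y_*/u$. The union bound and \eqref{eq:mills} give $\psi(2u)\le2u+(\log m)/(2u)$. By convexity,
$$
\kappa:=\psi'(u)\le\frac{\psi(2u)-\psi(u)}u\le1-\frac{\log m}{4u^2}.
$$

Let $y'=u(\psi(u)-u)$. Then $\P[\max_IY_n\le y']=\Phi(u)^n\ge e^{-1}-1/n$, whereas
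\begin{align*}
-\log\P\Big[\max_IM_{\Gamma_n}\le y'\Big]&=\E e^{u(\psi(N)-\psi(u))+u^2/2}\\
&\ge\E e^{u\kappa(N-u)+u^2/2}=e^{u^2(1-\kappa)^2/2}\ge1+ch^2/u^2.
\end{align*}
This proves (1).

Next let $y''=u(\psi(u-1/u)-u)$, so that $0\le y'-y''\le\kappa$. We have $A_I(y')=e^{-\chi(0)}$ and $A_I(y'')=e^{-\chi(-1)}$. By \eqref{eq:AV} and \eqref{eq:one},
$$
1-C\eps\le\log\frac{V_I(y'')}{V_I(y')}\le\kappa\max_{t\in I}\ell_t'\le\kappa+C\eps.
$$
Hence $\eps\ge ch/u^2$, which proves (2).
\end{step}

\begin{step}{3}
We turn to (3). Its hypothesis survives when $h$ is decreased. Replacing $h$ by $\min\{h,u\}$, and then reducing it by a bounded factor, we may assume
$$
3000\log u\le h\le u\qquad\text{or}\qquad h_0\le h\le(\log u)/20.
$$
We may also assume $\eps\le h^2/u^2$. Let $J_0$ consist of $d=\lceil e^h\rceil$ of the given points, let $k=\lfloor e^{h/16000}\rfloor$, and put
$$
\lambda(s,t)=\E\min\{\xi_s,\xi_t\}=2\bar\Phi\big(\sqrt{\Gamma(s,t)}/2\big).
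$$
Note that $ce^{-\Gamma/7}\le\lambda\le e^{-\Gamma/8}$. We claim that there is $J\subset J_0$ with
\begin{equation}\label{eq:J}
|J|=k^2,\qquad \sum_{\{s,t\}\subset J}\lambda(s,t)\le\eps,
\end{equation}
where such sums run over pairs of distinct points.

Suppose first that $h\ge3000\log u$. Assume that, for some $s\in J_0$, there is a set $I\subset J_0$ of $m$ points $t$ with $\Gamma(s,t)\le h/100$. Choosing $W$ with $W(s)=0$, we get
$$
\E\max_I\xi_t\le\Big(\sum_I\E\xi_t^2\Big)^{1/2}\le\sqrt m\,e^{h/200}.
$$
By \eqref{eq:one}, $\ell_t(y_*)\ge\frac23\log m$, and so $V_I(y_*)\le m^{-1/6}e^{h/200}\le1$. Together with \eqref{eq:big}, this contradicts the smallness of $\eps$. Greedy selection therefore gives $k^2\le e^h/m$ points with pairwise $\Gamma>h/100$. For them, the sum in \eqref{eq:J} is at most $k^4e^{-h/800}\le e^{-h/1000}\le u^{-3}\le\eps$.

Suppose now that $h\le(\log u)/20$. For $I\subset J_0$, apply \eqref{eq:bonf} with $\gamma=32\log u$ and $y=\log|I|$. Using \eqref{eq:chi}, \eqref{eq:AV} and \eqref{eq:one}, we find
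\begin{equation}\label{eq:extr}
\E\max_I\xi_t\ge|I|\big(1-C\eps(1+\log|I|)^2\big).
\end{equation}
For $|I|=2$ this says that $\lambda(s,t)\le C\eps$, so $e^{-\Gamma(s,t)}\le C\eps^7$. Hence, for distinct $s,t,t'\in J_0$,
$$
\E\min\{\xi_s,\xi_t,\xi_{t'}\}\le\E(\xi_s\xi_t\xi_{t'})^{1/3}
=e^{-(\Gamma(s,t)+\Gamma(s,t')+\Gamma(t,t'))/18}\le C\eps^{7/6}.
$$
A maximum of nonnegative numbers is at most their sum, minus the sum of the minima of pairs, plus the sum of the minima of triples. Since $d^2\eps^{1/6}\le1$, \eqref{eq:extr} with $I=J_0$ gives
$$
\sum_{\{s,t\}\subset J_0}\lambda(s,t)\le Cdh^2\eps+Cd^3\eps^{7/6}\le Cdh^2\eps.
$$
For a uniformly chosen $J\subset J_0$ of size $k^2$, the sum in \eqref{eq:J} thus has mean at most $Ck^4h^2\eps/d\le\eps$. The claim follows.
\end{step}

\begin{step}{4}
For $j\in\{1,k,k^2\}$, define $y_j\in[-1,u]$ by $\chi(y_j)=\log j$. Let $I\subset J$ have $j$ points. Then $A_I(y_j)=1+O(u^{-3})$: this is trivial for $j=1$, and otherwise follows from \eqref{eq:bonf} with $\gamma=\max\{h,32\log u\}$. So $V_I(y_j)=1+O(\eps)$.

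Put $p_t=e^{-\ell_t(y_j)}$. Since $\E\min\{p_s\xi_s,p_t\xi_t\}\le(p_s+p_t)\lambda(s,t)$, \eqref{eq:J} gives
$$
(1-\eps)\sum_Ip_t\le V_I(y_j)\le\sum_Ip_t.
$$
Thus $\sum_Ip_t=1+O(\eps)$. Averaging over $I$, we see that the function
$$
\Lambda(y)=\chi(y)+\log\Big(k^{-2}\sum_{t\in J}e^{-\ell_t(y)}\Big)
$$
is $O(\eps)$ at $y_1$, $y_k$ and $y_{k^2}$. Its second summand is convex, so $\Lambda''\ge1/(2u^2)$ on $[-1,u]$. By \eqref{eq:chi}, the three points are at least $\frac12\log k$ apart. Hence $\eps\ge c(\log k)^2/u^2\ge ch^2/u^2$.
\end{step}
This proves (3).
\end{proof}

\subsection{Necessary and sufficient conditions for uniform approximation}

\begin{theorem}\label{theo:main}
For arbitrary centered Gaussian processes $X_n$ with positive variance on arbitrary sets $T_n$, the following are equivalent:
\begin{enumerate}
\item $D_n\to0$;
\item $\Delta_n\to0$;
\item $H_n=o(\sqrt{\log n})$.
\end{enumerate}
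Moreover, if $H_n\ge64\log u$, then
\begin{equation}\label{eq:exact}
D_n\asymp\min\{1,H_n^2/\log n\}.
\end{equation}
If $H_n<64\log u$, then $cH_n/\log n\le D_n\le CH_n^2/\log n$.
\end{theorem}

\begin{proof}
The upper bounds come from Theorem~\ref{theo:upper}(2). If $H_n\ge\max\{2,64\log u\}$, greedy selection shows that Theorem~\ref{theo:lower}(3) applies with $h=H_n/2$. In the other cases use Theorem~\ref{theo:lower}(2).

The implications $(3)\Rightarrow(2)\Rightarrow(1)$ follow from $D_n\le\Delta_n\le CH_n/u$. If (3) fails, then $H_n/u$ is bounded away from $0$ along a subsequence, and by \eqref{eq:exact} so is $D_n$.
\end{proof}

\begin{remark}
On a fixed finite set, Theorem~\ref{theo:upper}(1) gives $\Delta_n=O(1/\log n)$ for all correlations. So $Y_n$ converges exactly when $M_{\Gamma_n}$ does, that is, when $\Gamma_n$ converges pointwise in $[0,\infty]$. This is the correlation condition of \cite[Theorem~3.2]{K}. The variance condition there is what convergence of types requires if the normalization is not to depend on $t$.
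\end{remark}

\begin{remark}
We do not know whether \eqref{eq:exact} holds for every process in the range $1\ll H_n\ll\log\log n$. By Theorem~\ref{theo:vec} below, it holds there for independent coordinates. Hence the upper bound cannot be improved as a function of $H_n$ and $n$ in any range.
\end{remark}

\section{Examples and applications}\label{sec:ex}

\subsection{Gaussian vectors of growing dimension}
The H\"usler--Reiss approximation holds uniformly over all covariance matrices precisely when $\log d=o(\sqrt{\log n})$.

\begin{theorem}\label{theo:vec}
If $|T_n|=d$, then $D_n\le\Delta_n\le C\log^2(2d)/\log n$. If, in addition, $r_n(s,t)\le r_0<1$ for all $s\ne t$, then
$$
D_n\asymp\Delta_n\asymp\min\{1,\log^2(2d)/\log n\},
$$
with constants depending only on $r_0$.
\end{theorem}

\begin{proof}
We have $H_n\le\max\{1,\log d\}$ and $\theta_n\le d$, so the upper bound follows from Theorem~\ref{theo:upper}(1). For $d\ge3$ and large $n$, apply Theorem~\ref{theo:lower}(3) with $h=\min\{u,\log d\}$. Theorem~\ref{theo:lower}(2) covers the remaining cases.
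\end{proof}

\subsection{Random fields on fixed and growing domains}
The limit theorems of \cite{BR,KSH,K} describe $M_n$ in a window shrinking to a point. The next result covers the entire domain.

\begin{theorem}
Let $T_n\subset\R^k$ be a cube of side $R\ge1$, and suppose that
$$
c_1\min\{1,|s-t|^\alpha\}\le1-r_n(s,t)\le c_2|s-t|^\alpha
$$
for some $\alpha\in(0,2]$ and $c_1,c_2>0$. Then, for $n\ge3$,
$$
D_n\asymp\Delta_n\asymp\min\Big\{1,\frac{(\log R+\log\log n)^2}{\log n}\Big\},
$$
with constants depending only on $k,\alpha,c_1,c_2$.
\end{theorem}

\begin{proof}
By Theorem~\ref{theo:lower}(2), we may assume that $n$ is large. Divide $T_n$ into $O((Ru^{2/\alpha})^k)$ cubes of side $O(u^{-2/\alpha})$ on which $\Gamma_n\le1$. On each cube, represent $M_{\Gamma_n}$ by a process $W$ vanishing at the center. Dudley's entropy bound \cite[Section~13.1]{BLM} and \eqref{eq:conc} give $\E e^{\max W}=O(1)$, uniformly over finite subsets of the cube. Summing over the cubes, we get $H_n+\log\theta_n=O(\log(Ru))$, and Theorem~\ref{theo:upper}(1) applies.

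Conversely, a grid of mesh $u^{-1/\alpha}$ has at least $(Ru^{1/\alpha})^k$ points and is $2c_1u$-separated. Apply Theorem~\ref{theo:lower}(3) with $h=\min\{2c_1u,\,k\log(Ru^{1/\alpha})\}$.
\end{proof}

\begin{example}
Fractional Brownian motion on $[1,2]$, with variance $t^\alpha$ and $0<\alpha<2$, satisfies the hypothesis. The exact rate is $(\log\log n)^2/\log n$ for every such $\alpha$.
\end{example}

\subsection{The need to correct the kernel}
Let $u\ge1$ and $r=1-1/(2u^2)$. With independent standard normal variables $N_0,N_1,\ldots$, define
$$
X_n(0)=N_0,\qquad X_n(j)=rN_0+\sqrt{1-r^2}\,N_j,\quad j=1,2,\ldots.
$$

\begin{theorem}
For this process, $D_n\asymp1/\log n$, but $\Delta_n\asymp1/\sqrt{\log n}$.
\end{theorem}

\begin{proof}
The set $\{0\}$ is a $1$-net, so $H_n=1$. Only the lower bound on $\Delta_n$ for large $n$ remains to be shown. Take $F=\{0,\ldots,k\}$, $y_0=0$, and $y_j=u\sqrt{2(1-r^2)\log k}-1/2$ for $j\ge1$. As $k\to\infty$ with $n$ fixed,
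$$
\max_{j\in F}\Big(X_n(j)-\frac{y_j}u\Big)\to Z_\infty:=N_0+\frac{(u-N_0)_+}{2u^2}
$$
in probability. So the distribution function of $Y_n$ at $y$ tends to $\Phi(u)^n\ge e^{-1}-1/n$. By Fatou's lemma, the expectation in \eqref{eq:BR} for $M_{\Gamma_n}$ has lower limit at least
$$
\E e^{uZ_\infty-u^2/2}=\E e^{(-N)_+/(2u)}\ge1+c/u.
$$
Hence $\Delta_n\ge c/u$.
\end{proof}

\section{Proof of Theorem~\ref{theo:tail}}\label{sec:proof}

Put $\delta=h/u$, so that $u^{-2}\le\delta^2\le\RR\le\delta$. We take $c_0$ small, which forces $u$ to be large. Delete repetitions among the affine functions defining $Z$, and then delete the elements of $S$ which are not of the form $s_t$. In both cases (a) and (b),
\begin{equation}\label{eq:geom}
1\le|v_t|^2\le1+2h/u^2,\qquad 1-h/u^2\le\ip{s_t}{v_t}\le1.
\end{equation}
For $s\in S$ let
$$
Z_s(x)=\max_{t:\,s_t=s}(\ip{v_t}x-z_t),\qquad m_s=\E Z_s(G).
$$
In Steps 1--4 we shift all $z_t$ by a common amount so that $\max_sm_s=0$, and write $B_0$ for the resulting value of $B$. Steps 1 and 2 reduce the theorem to an upper bound on
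$$
\mu=B_0^{-1}\,\E\big[(Z(G)-u)^2e^{uZ(G)-u^2/2}\big].
$$
Steps 3 and 4 prove this bound, and Step 5 undoes the shift.

\begin{step}{1}
We show that the Gaussian rearrangement $\psi$ of $Z$ is close to the identity. Let $w>0$ and $\kappa=\psi'(w)$. Convexity of $\psi$, together with \eqref{eq:conc} for each $Z_s$, gives
$$
e^{w\psi(w)-w^2/2}\le\E e^{w\psi(w)+w\kappa(N-w)}\le\E e^{wZ(G)}\le e^{h+w^2/2+hw^2/u^2}.
$$
Therefore
\begin{equation}\label{eq:psiup}
\psi(w)\le w+h/w+hw/u^2,\qquad w>0.
\end{equation}

For a lower bound, take $s$ with $m_s=0$ and write $G=Ns+G'$ with $G'\perp s$. By \eqref{eq:geom},
$$
|Z_s(G)-N-Z_s(G')|\le h|N|/u^2,
$$
so $\E Z_s(G')\ge-h/u^2$. On $s^\perp$ the function $Z_s$ is $\sqrt{2h}/u$-Lipschitz. By \eqref{eq:conc} and Chebyshev's inequality, $Z_s(G')\ge-3\delta$ with probability at least $1/2$. For $w\in[u/4,2u]$, the independent event $\{N>w-2/w\}$ has probability at least $2\bar\Phi(w)$, by \eqref{eq:mills}. On the intersection of the two events, $Z(G)>w-C\delta$. Thus
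\begin{equation}\label{eq:psilow}
\psi(w)\ge w-C\delta,\qquad u/4\le w\le2u.
\end{equation}

Consider the convex function $f(w)=u(\psi(u+w)-u-w)$. By \eqref{eq:psiup} and \eqref{eq:psilow}, we have $|f|\le Ch$ on $[-3u/4,u]$, $f(-7u/8)\le Ch$, and $f(w)\le\delta w+Ch$ for $w\ge0$. Convexity now implies
\begin{equation}\label{eq:slope}
|f'(w)|\le C\delta,\qquad w\ge-3u/4.
\end{equation}
\end{step}

\begin{step}{2}
Shifting the normal variable by $u$, we obtain
\begin{equation}\label{eq:shift}
B_0=\E e^{f(N)},\qquad \mu B_0=\E\big[(N+f(N)/u)^2e^{f(N)}\big].
\end{equation}
In particular, $B_0\ge e^{-Ch}$. Let $g=f-f(0)$ on $[-3u/4,\infty)$, and continue $g$ to the left with constant slope $f'(-3u/4)$. Then $g$ is convex, $g(0)=0$, and $|g'|\le C\delta$ by \eqref{eq:slope}.

The region $N<-3u/4$ in \eqref{eq:shift} corresponds to $Z(G)<\psi(u/4)\le u/4+C\delta$. It therefore contributes at most $Cu^2e^{Ch-u^2/4}=O(\delta^2)e^{f(0)}$ to either expectation. By the normal tail bound, the same holds when $f$ is replaced by $f(0)+g$. We make this replacement and use
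$$
e^{g(N)}=1+g(N)+O(\delta^2N^2e^{C|N|}),\qquad \frac{f(0)}u=O(\delta),\qquad \frac{g(N)}u=O(\delta^2|N|).
$$
Since $\E N=0$, this gives
$$
e^{-f(0)}B_0=1+\E g(N)+O(\delta^2),\qquad e^{-f(0)}\mu B_0=1+\E[N^2g(N)]+O(\delta^2).
$$
Hence $\mu-1=\E[(N^2-1)g(N)]+O(\delta^2)$. Integration by parts and convexity give
$$
\E[(N^2-1)g(N)]=\E[Ng'(N)]\ge\E g(N)\ge0.
$$
We conclude that
\begin{equation}\label{eq:reduce}
|\log B_0-f(0)|\le C\min\{\delta,\ \delta^2+(\mu-1)_+\}.
\end{equation}
\end{step}

\begin{step}{3}
We attach to each $x\in\R^\nu$ a random direction $s\in S$ that is typically close to $\nabla Z(x)$. Let
$$
U_s(x)=\ip sx+m_s,\qquad \zeta_s=Z_s-U_s,\qquad \omega_s=\frac{e^{uU_s}}{\sum_{s'\in S}e^{uU_{s'}}}.
$$
(Normalized likelihood ratios of this kind also underlie the approach to Pickands constants in \cite{DY}.) With $\varphi$ the density of $G$, let $\Q$ be the probability measure on $S\times\R^\nu$ with density
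$$
q_s(x)=B_0^{-1}\omega_s(x)e^{uZ(x)-u^2/2}\varphi(x).
$$
Then $\mu=\E_\Q(Z-u)^2$. Let $\tau=\tau(x)$ be the almost everywhere unique index at which the maximum $Z(x)$ is attained, and let $p=s_\tau$. Define
$$
\Xi(s,x)=u^2|s-p|^2+u\big(|U_s-U_p|+|\zeta_p|+|m_s|+|m_p|\big).
$$
We claim that $\E_\Q e^{\Xi/16}\le e^{Ch}$.

We have $Z=U_p+\zeta_p$, $\omega_s\le\min\{1,e^{u(U_s-U_p)}\}$, and $m_s,m_p\le0$. Consequently,
\begin{equation}\label{eq:pointwise}
\omega_se^{uZ+\Xi/16}\le e^{u^2|s-p|^2/16}\sum_{\lambda\in\{15/16,\,17/16\}}e^{u(\ip{s+p}x/2+\lambda\zeta_p(x))}.
\end{equation}
For fixed $s,p\in S$, the function $\ip{s+p}x/2+\lambda\zeta_p(x)$ has Gaussian mean zero. It is piecewise affine, with gradients $(s+p)/2+\lambda(v_t-p)$, where $s_t=p$. Since $\ip p{v_t-p}\le0$, the squared norms of these gradients are at most
$$
1-\frac{|s-p|^2}4+\lambda|s-p||v_t-p|+\lambda^2|v_t-p|^2\le1-\frac{|s-p|^2}8+\frac{Ch}{u^2}.
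$$
By \eqref{eq:conc}, the right-hand side of \eqref{eq:pointwise} has Gaussian mean at most $e^{u^2/2+Ch}$. Summing over the at most $e^{2h}$ pairs $(s,p)$ and using $B_0\ge e^{-Ch}$ proves the claim. By Markov's inequality, it follows that
\begin{equation}\label{eq:Xi}
\|\Xi\|\le Ch,
\end{equation}
where $\|\cdot\|$ is the norm of $L^2(\Q)$.
\end{step}

\begin{step}{4}
We estimate $\mu$ by integrating by parts in two directions. Write $\partial_e$ for the derivative in $x$ along a vector $e$, and $\bar s=\sum_{s'}\omega_{s'}s'$. Then $\nabla\log\omega_s=u(s-\bar s)$. Put
$$
\eta=1-\ip s{v_\tau}\ge0,\qquad \beta=\partial_s\log\omega_s=\frac u2\sum_{s'}\omega_{s'}|s-s'|^2,\qquad K=Z-\ip sx+\beta.
$$
These quantities satisfy
\begin{gather*}
\eta\le\tfrac12|s-v_\tau|^2\le|s-p|^2+2h/u^2,\\
\beta\le u|s-p|^2+u\,\E_\Q\big[|s-p|^2\,\big|\,x\big],\\
Z-\ip sx=U_p-U_s+\zeta_p+m_s.
\end{gather*}
So \eqref{eq:Xi} gives
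\begin{equation}\label{eq:norms}
\|u\eta\|+\|K\|\le C\delta.
\end{equation}

The first direction is $s$. Almost everywhere,
$$
-\partial_s\log q_s=Z-u-K+u\eta.
$$
Moreover, $\partial_sZ=1-\eta\le1$, and $\partial_sK=-\eta+\partial_s^2\log\omega_s\le0$ because $\log\omega_s$ is concave. The functions $Z$ and $K$ are Lipschitz in $x$, while $q_s$ is locally Lipschitz and decays rapidly together with its gradient. Integration by parts therefore gives
$$
\E_\Q\big[(Z-u+K)(Z-u-K+u\eta)\big]=\E_\Q[\partial_s(Z+K)]\le1.
$$
In view of \eqref{eq:norms},
\begin{equation}\label{eq:first}
\mu\le1+C\delta^2-u\,\E_\Q[\eta(Z-u)].
\end{equation}

The second direction depends on the cell $P_t=\{x:Z(x)=\ip{v_t}x-z_t\}$. Let $e_t=s_t$ in case (a) and $e_t=v_t$ in case (b). In both cases $e_t$ is a unit vector and $\ip{e_t}{v_{t'}}\le1=\ip{e_t}{v_t}$ for all $t'\in F$. Hence $x\in P_t$ implies $x+\lambda e_t\in P_t$ for all $\lambda\ge0$. Integrating along lines parallel to $e_t$, we get
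\begin{equation}\label{eq:cell}
\int_{P_t}\partial_{e_t}q_s\,dx\le0.
\end{equation}
In the interior of $P_t$, since $\ip{e_t}{\bar s}\le1$,
$$
\partial_{e_t}\log q_s=u\ip{e_t}{s-\bar s}+u-\ip{e_t}x\ge-(Z-u)-K',
$$
where
$$
K'=(\ip{e_\tau}x-Z)_++\frac u2|e_\tau-s|^2.
$$
Multiply \eqref{eq:cell} by the nonnegative number $1-\ip s{v_t}$ and sum over $s$ and $t$. The result is $-\E_\Q[\eta(Z-u)]\le\E_\Q[\eta K']$. By \eqref{eq:norms} and \eqref{eq:first},
$$
\mu\le1+C\delta^2+C\delta\|K'\|.
$$

It remains to bound $\|K'\|$. Its second summand is at most $u|s-p|^2+2\delta$, and so has norm $O(\delta)$. In case (a), $\ip{e_\tau}x-Z=-\zeta_p-m_p$ has norm $O(\delta)$ by \eqref{eq:Xi}. In case (b), $\ip{e_\tau}x-Z=z_\tau$, and for $y>0$,
$$
\Q[uz_\tau>y]\le B_0^{-1}\theta e^{-y}\le\theta e^{Ch-y}.
$$
Thus $\|K'\|\le C(h+\log\theta)/u$ in this case. Inserting these bounds into \eqref{eq:reduce}, we obtain in both cases
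\begin{equation}\label{eq:B0}
\log B_0=f(0)+O(\RR).
\end{equation}
\end{step}

\begin{step}{5}
The original function is $Z+m$ for some $m\in\R$. Put $b=f(0)+um$. By \eqref{eq:B0}, $\log B=b+O(\RR)$, and hence $|b|\le2u$. The function $w\mapsto uw+g(w)$ vanishes at $0$ and has slope at least $u/2$. So it takes the value $-b$ at a point $w$ with $|w|\le2|b|/u\le4$. At this point $\psi(u+w)+m=u$, which means that $A=e^{-\chi(uw)}$. By \eqref{eq:chi},
$$
\log A=-uw+O(w^2+u^{-2})=b+g(w)+O(w^2+u^{-2})=b+O(\delta^2+b^2/u^2).
$$
Together with $\log B=b+O(\RR)$, this gives \eqref{eq:AB}.\hfill$\Box$
\end{step}

\end{document}
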